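\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{kurzweil}{Kurzweil's Theorem}
\newtheorem*{ramirez}{Ram\'irez's Theorem}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newtheorem*{question}{Question}
\newcommand{\bad}{\mathbf{BA}}
\newcommand{\RR}{\mathbb R}\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}\newcommand{\cF}{\mathcal F}
\newcommand{\cS}{\mathcal S}\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\Leb}{Leb}

\title{Kurzweil's Theorem on affine subspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
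\begin{document}

\begin{abstract}
Kurzweil characterized badly approximable vectors in $\RR^d$ by inhomogeneous approximation at every monotone divergent rate. Ram\'irez showed that the characterization breaks down when the inhomogeneous parameter is confined to a point. We show that it breaks down on every proper affine subspace, whatever its Diophantine type. On a subspace of dimension $k$, where $1\le k<d$, each of Kurzweil's two inclusions fails on a set of Hausdorff dimension exactly $d-k/(d+1)$.
\end{abstract}
\maketitle

\section{Informal introduction}

Write $\norm{\cdot}$ for the distance, in the supremum norm, to the nearest integer point. The \emph{badly approximable vectors}
\[
\bad=\Big\{x\in\RR^d:\inf_{n\in\NN}n\norm{nx}^d>0\Big\}
\]
form a null set of Hausdorff dimension $d$ \cite{Schmidt}. Kurzweil \cite{Kurzweil} found that they can be recognized from inhomogeneous data. They are the $x$ for which, at each monotone divergent rate, $\norm{nx+y}$ is infinitely often small for almost every $y$.

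Velani asked whether this stays true when $y$ is confined to a submanifold. Experience with other restriction problems suggests a guess, recorded by Ram\'irez in \cite{Ramirez}. The answer should be positive for non-degenerate manifolds, and also for degenerate ones that satisfy a suitable Diophantine condition. Ram\'irez refuted the second part for single points, and in doing so found a new characterization of $\bad$.

Later work has concentrated on points and on non-degenerate manifolds. Li and Wang \cite{LW} extended Ram\'irez's theorem to matrices and estimated the size of the sets that occur in it. Related dimension bounds are due to Aggarwal \cite{Aggarwal}. Beresnevich, Simmons and Velani \cite{BSV} proved Khintchine-type theorems for fixed $x$ and $y$ on a non-degenerate analytic manifold, and Zhao \cite{Zhao} relaxed the analyticity. For unrestricted $y$ there are zero-one laws of Fuchs and Kim \cite{FK} and of Kim and Neckrasov \cite{KN}. As far as we know, it has remained undecided whether Kurzweil's Theorem can be restricted to a line in the plane.

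Here we treat all proper affine subspaces. The answer is that \emph{Kurzweil's Theorem restricts to none of them}. Moreover, for subspaces of positive dimension, the dimension of the set where it fails does not depend on the arithmetic of the subspace.

The cause is a resonance. There are always many integer vectors $a$ that are nearly orthogonal to the subspace. If infinitely many of them are good dual approximations to $x$, then $nx$ is trapped for long periods near the hyperplanes $\{u:a\cdot u\in\ZZ\}$. Depending on the phase $a\cdot y$, this can make a badly approximable $x$ fail Kurzweil's test, or make a well approximable $x$ pass it. Most of the work lies in producing such resonances without creating any other good approximations.

\section{Statement of results}

Let $\cD$ be the family of non-increasing $\psi:\NN\to\RR_{\ge0}$ with $\sum_n\psi(n)^d=\infty$, and put
\[
W_x(\psi)=\{y\in\RR^d:\norm{nx+y}<\psi(n)\text{ for infinitely many }n\in\NN\}.
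\]
For a Borel measure $\mu$ on $\RR^d$, put
\[
\Theta(\mu)=\{x\in\RR^d:\mu(\RR^d\setminus W_x(\psi))=0\text{ for every }\psi\in\cD\}.
\]
We write $\Theta(M)$ when $\mu$ is the volume measure of a submanifold $M$. For a point this is the Dirac measure.

\begin{kurzweil}[\cite{Kurzweil}]
$\Theta(\RR^d)=\bad$.
\end{kurzweil}

\begin{ramirez}[{\cite[Theorem 2.1]{Ramirez}}]
$\bigcup_{y\in\RR^d}\Theta(\{y\})=\RR^d\setminus\bad$.
\end{ramirez}

These are the two extreme cases of Velani's question, which is posed in \cite{Ramirez} for affine subspaces, manifolds and fractals.

\begin{question}
For which $M$ is $\Theta(M)=\bad$? How far apart are the two sets otherwise?
\end{question}

Our main theorem covers every affine subspace between the two extremes. Throughout, $\dim$ is Hausdorff dimension.

\begin{theorem}\label{main}
Let $M\subset\RR^d$ be any affine subspace of dimension $k$, where $1\le k<d$. Then
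\[
\dim\big(\bad\setminus\Theta(M)\big)=\dim\big(\Theta(M)\setminus\bad\big)=d-\frac{k}{d+1}.
\]
\end{theorem}

\begin{remark}
By Ram\'irez's Theorem, the formula for the first difference also holds at $k=0$. For $k\ge1$, Theorem \ref{main} gives $\dim(\Theta(M)\cap\bad)=d$. So among affine subspaces, the disjointness found by Ram\'irez occurs only for points.
\end{remark}

The first of the two failures does not depend on the choice of measure.

\begin{theorem}\label{measures}
If $\mu$ gives positive mass to an affine subspace of dimension $k<d$, then
\[
\dim\big(\bad\setminus\Theta(\mu)\big)\ge d-\frac k{d+1}.
\]
\end{theorem}

Both theorems rest on a construction of badly approximable vectors whose dual approximations are drawn from an arbitrary prescribed set. Let $|\cdot|$ be the Euclidean norm. The \emph{exponent} of a set $\cA\subset\ZZ^d\setminus\{0\}$ is the infimum of the $c\ge0$ with $\sum_{a\in\cA}|a|^{-c}<\infty$.

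\begin{theorem}\label{prescribed}
Let $d\ge2$, and let $\cA\subset\ZZ^d\setminus\{0\}$ be an infinite set of exponent $c$. Then
\[
\dim\{x\in\bad:\norm{a\cdot x}\le|a|^{-d}\text{ for infinitely many }a\in\cA\}=d-\frac{d-c}{d+1}.
\]
\end{theorem}

\begin{remark}
Without the requirement $x\in\bad$, this formula is due to Rynne \cite{Rynne}. Our construction keeps $x$ badly approximable while it is held on a hyperplane. It uses generalized Cantor sets, an idea from \cite{BPV,BV}. They were used to find badly approximable points on lines and manifolds in \cite{BPV,Beresnevich}; see also \cite{ABV}.
\end{remark}

In \S\ref{sec:cor} we draw three consequences. The first is the counterpart of Ram\'irez's characterization in positive dimension.

\begin{corollary}\label{cor}\leavevmode
\begin{enumerate}[\upshape(a)]
\item Let $1\le k<d$ and $x\in\RR^d$. For almost every $k$-dimensional linear subspace $E$ and every $y$, we have $x\in\bad$ if and only if $x\in\Theta(y+E)$.
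\item A connected real-analytic submanifold $M\subset\RR^d$ satisfies $\Theta(M)=\bad$ if and only if it lies in no affine hyperplane.
\item Let $C$ be the middle-third Cantor set and $d\ge2$. If $\mu(C\times\RR^{d-1})>0$, then $\Theta(\mu)\ne\bad$.
\end{enumerate}
\end{corollary}

The ``if'' half of (b) belongs to the circle of results in \cite{BSV}, and we claim no novelty for it. It is included because it takes only a few extra lines.

We fix some notation. Let $\cF$ be the group of affine functions $f(x)=a\cdot x+b$ with $(a,b)\in\ZZ^d\times\ZZ$, and write $\nabla f=a$. Call $f$ \emph{primitive} if the vector $(a,b)$ is primitive. By transference \cite[Chapter V]{Cassels},
\begin{equation}\label{dual}
x\in\bad\quad\Longleftrightarrow\quad\inf_{a\in\ZZ^d\setminus\{0\}}|a|^d\norm{a\cdot x}>0.
\end{equation}
The open $t$-neighborhood of a set $Y$ is $Y^{[t]}$, and $e(t)=e^{2\pi it}$. When $M=y_0+E$ with $E$ a linear subspace, $a_E$ is the orthogonal projection of $a$ to $E$.

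\section{Proof of Theorem \ref{prescribed}}

In this section $d\ge2$, the set $\cA$ is infinite with exponent $c$, and $s_0=d-(d-c)/(d+1)$. We prove a more detailed statement, all of which is needed for Theorem \ref{main}.

\begin{proposition}\label{build}
Let $X\subset\RR^d$ have $\dim X<s_0$. Let $\cC\subset\ZZ^d\setminus\{0\}$ and $\eta>0$ satisfy $\sum_{a\in\cC}|a|^{2\eta-d}<\infty$, and let $\delta_1,\delta_2,\ldots\in(0,1]$. Then there exist $x\notin X$, primitive $f_j\in\cF$ with $a_j=\nabla f_j\in\cA$ and $|a_{j+1}|\ge\exp|a_j|$, and points $x_j$ with $f_j(x_j)=0$, such that:
\begin{enumerate}[\upshape(i)]
\item $\delta_j|a_j|^{-d}\ll|f_j(x)|\le\delta_j|a_j|^{-d}$ and $|x-x_j|\ll\delta_j|a_j|^{-d-1}$;
\item $|f(x)|\gg|\nabla f|^{-d}$ for all $f\in\cF\setminus\bigcup_j\ZZ f_j$ with $\nabla f\ne0$;
\item $|f(x_j)|\gg|a_j|^{-1}\max(|a_j|,|\nabla f|)^{1-d}$ for all $f\in\cF\setminus\ZZ f_j$;
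\item $|f(x)|>|\nabla f|^{\eta-d}$ for all but finitely many $f\in\cF\setminus\bigcup_j\ZZ f_j$ with $\nabla f\in\cC$.
\end{enumerate}
The implied constants are independent of $j$ and $f$.
\end{proposition}

For $z\in\RR^d$ and $T\ge1$, let
\[
|f|_{z,T}=\max\{|\nabla f|/T,\ T^d|f(z)|\},\qquad
\lambda(z,T)=\min_{f\in\cF\setminus\{0\}}|f|_{z,T}.
\]
Note that
\begin{equation}\label{robust}
|f|_{z,T}\asymp|f|_{z',T'}\quad\text{if}\quad T\asymp T'\text{ and }|z-z'|\ll T^{-d-1}.
\end{equation}
To \emph{rescale at $(z,T)$} is to replace each $f\in\cF$ by $u\mapsto T^df(z+T^{-d-1}Ou)$, where $O$ is an orthogonal matrix of our choice. In the coordinates $(\nabla f,f(0))$, the result is a unimodular lattice $\Lambda$ of affine functions. Its minimum for the norm $|\cdot|_{0,1}$ is $\lambda(z,T)$.

We use three standard facts.
\begin{itemize}
\item A unimodular lattice with minimum at least $\kappa$ has a basis of size $O_\kappa(1)$.
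\item If a bounded dilate of a symmetric convex body contains a fundamental domain of a unimodular lattice, then the number of lattice points in the body is $\ll$ its volume.
\item In a fixed ball about $0$, the set $\{|f|<t\}$ has measure $\ll t/|f|_{0,1}$.
\end{itemize}

The first lemma resets the constants after each stage of the construction.

\begin{lemma}\label{reset}
There is $c_0=c_0(d)\in(0,1]$ with the following property. For every $\kappa>0$ there is $R\ge1$ such that, if $\lambda(z,T)\ge\kappa$, then $\lambda(z',RT)\ge c_0$ for some $z'$ with $|z'-z|\le T^{-d-1}$.
\end{lemma}

\begin{proof}
Rescale at $(z,T)$. A point $u$ of the unit ball is unsuitable only if $|f(u)|<c_0R^{-d}$ for some $f\in\Lambda$ with $0<|f|_{0,1}\le2R$. The sum of $1/|f|_{0,1}$ over these $f$ is $O_d(R^d)+O_\kappa(1)$. So for large $R$ the unsuitable points have measure $\ll_d c_0$. Take $c_0$ small.
\end{proof}

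The next lemma finds a point that is badly approximable inside a rational hyperplane.

\begin{lemma}\label{relative}
For every $\kappa>0$ there is $\kappa_1\in(0,1]$ with the following property. Let $f_*\in\cF$ be primitive with gradient $a\neq0$, and suppose $f_*(z)=0$ and $\lambda(z,|a|)\ge\kappa$. Then there is $x_*$ with $f_*(x_*)=0$, $|x_*-z|\le|a|^{-d-1}$, and
\[
|f(x_*)|\ge2\kappa_1|a|^{-1}\max(|a|,|\nabla f|)^{1-d}\qquad(f\in\cF\setminus\ZZ f_*).
\]
\end{lemma}

\begin{proof}
Constants here may depend on $\kappa$. Rescale at $(z,|a|)$ so that $f_*$ becomes $u_d$. Restricting $\Lambda$ to $\{u_d=0\}$ gives a unimodular lattice of affine functions on $\RR^{d-1}$, and the kernel of the restriction is $\ZZ f_*$. This lattice is generated by bounded vectors, so it has a bounded basis $g_1,\dots,g_d$.

Hence, as $v$ runs over the unit ball of $\RR^{d-1}$, the vectors $(g_i(v))_i$ have length $\asymp1$, and their directions cover a projective ball of radius $\gg1$. Badly approximable vectors are dense in $\RR^{d-1}$. So we can choose $v$ with $(g_i(v))_i$ parallel to $(\omega,1)$, where $\omega$ belongs to a finite set of badly approximable vectors depending only on $\kappa$.

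For $g=\sum m_ig_i\ne0$, the criterion \eqref{dual} in dimension $d-1$ gives $|g(v)|\gg|m|^{1-d}$. Also $|m|\ll|\nabla g|+|g(v)|$. Therefore $|g(v)|\gg\max(1,|\nabla g|)^{1-d}$. Now undo the rescaling.
\end{proof}

We come to the key lemma. It says that, on a piece of hyperplane, the only possible obstacles to bad approximability are functions that are nearly constant on it.

Let $\Lambda$ be a unimodular lattice of affine functions with minimum at least $c_0$. Let $P=[0,1)^{d-1}\times\{h\}$ with $|h|\le1$, and write $|Y|$ for the $(d-1)$-dimensional measure of $Y\subset P$. Let $D\ge1$ and $0<\kappa\le1/2$, and let $\Lambda_D$ consist of the nonzero $f\in\Lambda$ with $|\nabla f|<D$. For such $f$, put
\[
\nu=\max(1,|\nabla f|),\qquad \tau=|(\partial_1f,\dots,\partial_{d-1}f)|,\qquad
\Delta(f)=\{|f|<\kappa\nu^{-d}\}.
\]
Call $f$ \emph{flat} if $\tau\le1$. The \emph{level} of $f$ is $\lceil\log_2(\nu^{d+1}/\kappa)\rceil$ if $f$ is flat, and $\lceil\log_2(\nu^d\tau/\kappa)\rceil$ otherwise.

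\begin{lemma}\label{pin}
Let $0<\gamma\le1/(2d+4)$, and let $\kappa$ be small enough in terms of $d$ and $\gamma$. Let $Z_1,Z_2,\ldots\subset\RR^d$, with only finitely many non-empty. Suppose that $Z_n\supset\Delta(f)$ for every flat $f\in\Lambda_D$ of level $n$, and that
\begin{equation}\label{cost}
\sum_n2^{\gamma n}\big|P\cap Z_n^{[d2^{-n}]}\big|\le\gamma/4.
\end{equation}
Then some point of $P$ lies in no $Z_n$ and in no $\Delta(f)$, $f\in\Lambda_D$.
\end{lemma}

\begin{proof}
Let $K_0=P$. Obtain $K_n$ from $K_{n-1}$ by deleting the dyadic subcubes of $P$ of side $2^{-n}$ that meet $Z_n$, or that meet $\Delta(f)$ for a non-flat $f\in\Lambda_D$ of level $n$. Only finitely many levels occur, so it suffices to prove by induction that $|K_n|\ge2^{-\gamma}|K_{n-1}|$. We may thus assume that $|K_m|\le2^{\gamma(n-m)}|K_{n-1}|$ for $m<n$. By \eqref{cost} and the case $m=0$, the cubes meeting $Z_n$ have total measure at most $\frac\gamma4|K_{n-1}|$.

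Sort the non-flat $f$ of level $n$ into classes by the integer $l\ge0$ with $2^l\le\nu/\tau<2^{l+1}$. Fix a non-empty class, and define $t$ by $t^{d+1}=\kappa2^{n-ld}$. Members of the class have $t/2<\tau\le t$, so $1<t<2D$. Put
\[
\sigma=\kappa t,\qquad m=\max(0,\lfloor\log_2\sigma^{d+1}\rfloor).
\]
Then $\sigma<D$, $m<n$, and $2^{n-m}\le2\kappa^{-d-2}2^{ld}$.

Let $Q$ be a dyadic cube of side $2^{-m}$ that contains a point $u\in K_{n-1}$. Then $Q\subset K_m$. We claim that $\Lambda$ has a fundamental domain on which
\begin{equation}\label{fd}
|\nabla g|\ll t,\qquad |g(u)|\ll t2^{-m},
\end{equation}
with constants depending only on $d$.

If $\sigma<1$, then $m=0$, and the claim follows from the bound on the minimum of $\Lambda$. Suppose $\sigma\ge1$. Since $2\sigma^{d+1}/\kappa\le2^n$, every nonzero $g\in\Lambda$ with $|\nabla g|\le\sigma$ has level less than $n$. Hence $|g(u)|\ge\kappa\sigma^{-d}$. So the body $\{|\nabla g|\le\sigma,\ |g(u)|<\kappa\sigma^{-d}\}$, whose volume is $\asymp\kappa$, contains no nonzero lattice point. By Minkowski's second theorem, its dilate by $O(1/\kappa)$ contains a fundamental domain. As $\sigma/\kappa=t$ and $\sigma^{-d}\le t2^{-m}$, the claim follows.

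If $f$ is in our class and $\Delta(f)$ meets $Q$, then $\tau\le t$, $|\partial_df|\ll2^lt$ and $|f(u)|\ll t2^{-m}$. By \eqref{fd} there are $\ll t^{d+1}2^{l-m}$ such $f$. The cubes deleted by one of them lie in a slab in $P$ of width $\ll2^{-n}$. So the class deletes a proportion
\[
\ll t^{d+1}2^{l-m}\cdot2^{m-n}=\kappa2^{-l(d-1)}
\]
of $Q$. Summing over $Q$ and then over $l$, the non-flat functions delete measure
\[
\ll\sum_{l\ge0}\kappa2^{-l(d-1)}\big(\kappa^{-d-2}2^{ld}\big)^\gamma|K_{n-1}|\ll\kappa^{1/2}|K_{n-1}|,
\]
because $d\ge2$. For small $\kappa$ this is at most $\frac\gamma4|K_{n-1}|$. Since $1-\gamma/2\ge2^{-\gamma}$, the induction is complete.
\end{proof}

To verify \eqref{cost} we choose the hyperplane at random. Let $A\to\infty$ along a sequence on which $\cA(A)=\{a\in\cA:A\le|a|<2A\}$ is non-empty and has at least $A^{c-o(1)}$ elements. Fix $z_*\in\RR^d$ and $0<\rho\le1$, and let $B$ be the closed ball of radius $2d\rho$ about $z_*$.

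Choose $a\in\cA(A)$ uniformly. Then choose $f_*$ uniformly among the primitive functions with gradient $a$ and $|f_*(z_*)|\le\rho|a|$. For each $a$ fix an orthogonal matrix $O_a$ with last column $a/|a|$. In the coordinates $u\mapsto z_*+\rho O_au$, the zero set of $f_*$ is $\{u_d=h\}$ with $|h|\le1$. Let $\xi$ be the image of a uniform point of $[0,1)^{d-1}\times\{h\}$. Let $\xi_r$ be $\xi$ plus an independent uniform vector in the ball $B(0,r)$, with $\xi_0=\xi$.

\begin{lemma}\label{random}
The following hold for large $A$, uniformly in $a,a',t,r$ and the Borel set $Y$.
\begin{enumerate}[\upshape(a)]
\item $\PP(\xi\in Y\mid a)\ll_d\rho^{-d}\Leb\big(B\cap Y^{[A^{-1/2}]}\big)$.
\item Let $a'\in\ZZ^d\setminus\{0\}$, $t>0$ and $r\ge0$. Given $a$, the probability that $|f(\xi_r)|\le t$ for some $f\in\cF\setminus\ZZ f_*$ with $\nabla f=a'$ is at most $A^{o(1)}t$.
\item If $Y$ is $\ZZ^d$-periodic and $A^{-d-1}\le r\le1$, then
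\[
\PP(\xi_r\in Y)\le A^{o(1)}\big(r^{s_0-d}\Leb(Y\cap[0,1)^d)\big)^{1/2}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $g$ be the gcd of the coordinates of $a$. An interval of length $\ell$ contains $\ell\varphi(g)/g+O(A^{o(1)})$ integers prime to $g$, and $\varphi(g)/g\ge A^{-o(1)}$. It follows that, given $a$, each ball of radius $A^{-1/2}$ contains $\xi$ with probability $\ll_d(A^{-1/2}/\rho)^d$. Fubini's theorem gives (a).

The same count shows that there are $A^{1-o(1)}$ choices of $f_*$. Let $m_a$ be the Haar probability measure of $\{x\in\RR^d/\ZZ^d:a\cdot x\in\ZZ\}$, which is surface measure divided by $|a|$. Then, given $a$, the law of $\xi$ modulo $\ZZ^d$ is at most $A^{o(1)}m_a$.

Under $m_a$, the value $a'\cdot x$ is Haar distributed on a closed subgroup of $\RR/\ZZ$. So the expected number of $f$ with $\nabla f=a'$ and $0<|f(x)|\le t$ is at most $2t$. Since $f_*$ is primitive, $f(\xi)\ne0$ almost surely for $f\notin\ZZ f_*$. This proves (b) for $r=0$. For $r>0$, only those $f$ with $|f(\xi)|\le t+|a'|r$ matter. Each of them satisfies $|f(\xi_r)|\le t$ with conditional probability $\ll\min(1,t/(|a'|r))$, and (b) follows.

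Part (c) is a Fourier estimate in the manner of Kaufman \cite{Kaufman}. Let $m$ be the average of the $m_a$. Then $\widehat m(w)$ is the proportion of $a\in\cA(A)$ with $w\in\ZZ a$. For $0<|w|\le1/r$, these coefficients are at most $A^{-c+o(1)}$ by the divisor bound, and their sum is at most $2/(rA)$.

Majorize the uniform density on $B(0,r)$ by $r^{-d}\phi(\cdot/r)$, where $\phi\ge0$ is a fixed Schwartz function with Fourier support in the unit ball. The convolution of this majorant with $m$ has squared $L^2$ norm
\[
\ll1+r^{-1}A^{-c-1+o(1)}\le A^{o(1)}r^{s_0-d},
\]
because $A^{-c-1}\le r^{(c+1)/(d+1)}$. Now apply the Cauchy--Schwarz inequality.
\end{proof}

\begin{proof}[Proof of Proposition \ref{build}]
\emph{The sets to be avoided.} Fix $s$ with $\dim X<s<s_0$ and $s>0$. Since $X$ has zero $s$-dimensional Hausdorff measure, there are periodic sets $X_n$, each a union of at most $2^{sn}$ balls of radius $2^{-n}$ modulo $\ZZ^d$, such that $X\subset\limsup X_n$.

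Once $f_1,\dots,f_j$ are chosen, let $Y_{n,j}$ be the union of $X_n$ and the slabs $\{|f|\le|\nabla f|^{\eta-d}\}$, where
\[
f\in\cF\setminus(\ZZ f_1\cup\dots\cup\ZZ f_j),\qquad\nabla f\in\cC,\qquad2^{n-1}<|\nabla f|^{d+1}\le2^n.
\]
Let $Y^+_{n,j}$ be its $(d+2)2^{-n}$-neighborhood. Passing to this neighborhood enlarges each ball and slab by a bounded factor. The sum of $|a|^{\eta-d}$ over the gradients that occur is $\ll2^{-n\eta/(d+1)}$.

Fix $0<\gamma\le1/(2d+4)$ with $4\gamma\le\min\{\eta/(d+1),(s_0-s)/2\}$. Fix $\kappa$ small in terms of $d$ and $\gamma$. Take $\kappa_1$ from Lemma \ref{relative}, take $R$ from Lemma \ref{reset} applied to $\kappa_1$, and let $\delta_0\le\kappa_1$ be small in terms of $d$ and $\kappa_1$.

We construct points $z_j$, numbers $T_j\ge1$ and integers $n_j$. With $\rho_j=T_j^{-d-1}$, and $B_j$ the closed ball of radius $2d\rho_j$ about $z_j$, they will satisfy
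\begin{equation}\label{inv}
\lambda(z_j,T_j)\ge c_0,\qquad\sum_{n>n_j}2^{\gamma n}\Leb(B_j\cap Y^+_{n,j})\le\kappa\rho_j^d.
\end{equation}
Start with $z_0=0$ and $T_0=1$. Since $\Leb(B_0\cap Y^+_{n,0})\ll2^{-4\gamma n}$, any large $n_0$ will do.

\smallskip
\emph{Moving onto a hyperplane.} Assume \eqref{inv} for $j-1$. Make the random choice above with $z_*=z_{j-1}$ and $\rho=\rho_{j-1}$, and put $f_j=f_*$. We take $A$ large in terms of $\delta_j$ and all earlier choices. Let $n_j$ be the largest integer with $r:=2^{-n_j}>(2d+3)A^{-d-1}$.

Apply Lemma \ref{random}(b) to the slabs and Lemma \ref{random}(c) to the balls. This gives
\begin{equation}\label{thin}
\begin{aligned}
\PP(\xi\in Y^+_{n,j})&\le A^{o(1)}2^{-4\gamma n}&&(n\le n_j),\\
\PP(\xi_{(d+1)r}\in Y^+_{n,j})&\le A^{o(1)}2^{-4\gamma n}&&(n>n_j).
\end{aligned}
\end{equation}
For the first line, (c) is applied to $\xi_{2^{-n}}$, with the balls enlarged by a further $2^{-n}$.

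Rescale at $(z_{j-1},T_{j-1})$ using $O_a$, and let $D=|a|/T_{j-1}$. Let $Z_n$ be the union of the following sets, in the rescaled coordinates:
\begin{enumerate}
\item the sets $\Delta(f)$ for flat $f\in\Lambda_D$ of level $n$;
\item if $n_{j-1}<n\le n_j$, the set $Y_{n,j}^{[2^{-n}]}$;
\item if $n=n_j$, the set of $w$ with $\sum_{i>n_j}2^{\gamma i}\Leb(B(w,r)\cap Y^+_{i,j})>r^{d+\gamma}$.
\end{enumerate}
We estimate the expected contribution of each kind to \eqref{cost}. Rescaling expands distances, so for (2) and (3) we may take the neighborhoods in the original coordinates.

For (1), the relevant neighborhood of $\Delta(f)$ lies in $\{|f|<(d+1)\kappa\nu^{-d}\}$, and its weight is $2^{\gamma n}\ll(\nu^{d+1}/\kappa)^\gamma$. Group the $f$ according to $2^i\le\nu<2^{i+1}$.

If $2^i\le A^{1/(4d+4)}$, the additional thickening in Lemma \ref{random}(a) at most doubles these slabs. Only $\ll_d4^i$ of them meet the rescaled ball $B_{j-1}$, since this forces $\tau\le1$ and $|\partial_df|,|f(0)|\ll2^i$. Each has measure $\ll_d\kappa2^{-i(d+1)}$ in that ball. Their contribution is
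\[
\ll_d\kappa^{1-\gamma}\sum_{i\ge0}2^{i(1-d+\gamma(d+1))}\ll_d\kappa^{1/2}.
\]
For larger $i$, the original gradients lie within $T_{j-1}$ of the line $\RR a$, so there are $\ll T_{j-1}^d2^i$ of them. No member of $\Lambda_D$ is a multiple of $f_j$. By Lemma \ref{random}(b), the contribution is at most $A^{o(1)}\sum2^{-i/2}=o(1)$, the sum being over these $i$.

For (2), the terms with $2^n\le A^{1/2}$ contribute $\ll_d\kappa$, by Lemma \ref{random}(a), \eqref{inv} and $Y_{n,j}\subset Y_{n,j-1}$. The others contribute $o(1)$, by \eqref{thin}.

For (3), a point within $dr$ of the set satisfies the defining inequality with the ball of radius $(d+1)r$. By \eqref{thin} and Markov's inequality, $\xi$ does so with probability at most $A^{o(1)}r^{2\gamma}$. The weight is $r^{-\gamma}$, so the contribution is $o(1)$.

The expected total is $O_d(\kappa^{1/2})+o(1)<\gamma/4$. Fix an outcome $f_j$, with gradient $a=a_j$, for which \eqref{cost} holds. Lemma \ref{pin} gives a point $z$ with $f_j(z)=0$ and with $|f(z)|\ge\kappa\max(T_{j-1},|\nabla f|)^{-d}$ for all nonzero $f\in\cF$ having $|\nabla f|<|a|$. Thus
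\begin{equation}\label{first}
\lambda(z,T)\ge\kappa\qquad(T_{j-1}\le T\le|a|).
\end{equation}
Moreover $z$ is outside the set (3), and the open ball $B(z,r)\subset B_{j-1}$ misses $Y_{n,j}$ for $n_{j-1}<n\le n_j$.

\smallskip
\emph{Leaving the hyperplane.} Apply Lemma \ref{relative} at $z$ to obtain a point $x_j$ satisfying (iii). Put
\[
\delta=\delta_0\delta_j,\qquad z'=x_j+\delta|a|^{-d-2}a,\qquad T'=(\kappa_1/\delta)^{1/d}|a|.
\]
If $|a|\le T\le T'$, $f\notin\ZZ f_j$ and $|\nabla f|\le T$, then
\[
|f(z')|\ge2\kappa_1|a|^{-1}T^{1-d}-\delta|a|^{-d-1}T\ge\kappa_1|a|^{-1}T^{1-d}\ge\kappa_1T^{-d}.
\]
Hence
\begin{equation}\label{second}
|f|_{z',T}\ge\kappa_1\qquad(|a|\le T\le T',\ f\notin\ZZ f_j).
\end{equation}
Also $T'^{\,d}f_j(z')=\kappa_1$, so $\lambda(z',T')\ge\kappa_1$. Put $T_j=RT'$. Lemma \ref{reset} gives $z_j$ within $T'^{\,-d-1}$ of $z'$ with $\lambda(z_j,T_j)\ge c_0$.

We have $|z_j-z|\le3A^{-d-1}$, so $B_j\subset B(z,r)$. The sum in \eqref{inv} is therefore at most $r^{d+\gamma}$. The ratio $r/\rho_j$ is bounded independently of $A$, so this is at most $\kappa\rho_j^d$ for large $A$. Thus \eqref{inv} holds for $j$.

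\smallskip
\emph{The limit.} Let $x$ be the common point of the $B_j$. It avoids $Y_{n,j}$ whenever $n_{j-1}<n\le n_j$. This gives $x\notin X$ and (iv). At stage $j$,
\[
|x-z'|\le(2d+1)T'^{\,-d-1}=(2d+1)(\delta/\kappa_1)^{1+1/d}|a|^{-d-1}\le\tfrac12\delta|a|^{-d-1},
\]
by the choice of $\delta_0$. Since $f_j(z')=\delta|a|^{-d}$, we get (i).

Finally, \eqref{robust}, \eqref{first} and \eqref{second} give $\kappa_2\in(0,1]$ with $|f|_{x,T}\ge\kappa_2$ for all $T\ge1$ and $f\notin\bigcup_j\ZZ f_j$. Taking $T=2|\nabla f|/\kappa_2$ yields (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{prescribed}]
If the set in the theorem had dimension less than $s_0$, we could take it as $X$ in Proposition \ref{build}, with $\cC=\emptyset$ and $\delta_j=1$. By (i), (ii) and \eqref{dual}, the resulting $x\notin X$ would belong to $X$. This proves the lower bound.

For $v>0$, the set $\{x\in[0,1]^d:\norm{a\cdot x}\le|a|^{-v}\}$ is covered by $\ll|a|^{1+(v+1)(d-1)}$ balls of radius $|a|^{-v-1}$. Hence
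\begin{equation}\label{cover}
\dim\{x:\norm{a\cdot x}\le|a|^{-v}\text{ for infinitely many }a\in\cA\}\le d-1+\frac{c+1}{v+1}.
\end{equation}
For $v=d$ the right side is $s_0$.
\end{proof}

\section{Proof of Theorem \ref{measures}}

The next lemma is the classical duality obstruction to inhomogeneous approximation (compare \cite[Chapter V]{Cassels}), arranged to produce a divergent $\psi$.

\begin{lemma}\label{obstruct}
Let $a_j\in\ZZ^d\setminus\{0\}$ with $|a_{j+1}|\ge8|a_j|$, and let $1\ge\eps_1\ge\eps_2\ge\dots>0$. Suppose that $\norm{a_j\cdot x}\le j\eps_j^{d+1}|a_j|^{-d}$ for all $j$. Then there is $\psi\in\cD$ such that every $y\in W_x(\psi)$ has $\norm{a_j\cdot y}\le(d+2)\eps_j$ for infinitely many $j$.
\end{lemma}

\begin{proof}
Let $N_0=0$ and $N_j=\lceil|a_j|^d/(j\eps_j^d)\rceil$, so that $N_j\ge2N_{j-1}$. Put $\psi(n)=\eps_j/|a_j|$ for $N_{j-1}<n\le N_j$. This range contributes at least $1/(2j)$ to $\sum\psi(n)^d$, so $\psi\in\cD$. If $\norm{nx+y}<\psi(n)$ for some $n$ in this range, then
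\[
\norm{a_j\cdot y}\le d|a_j|\psi(n)+N_j\norm{a_j\cdot x}\le(d+2)\eps_j.\qedhere
\]
\end{proof}

Every proper affine subspace is almost annihilated by many characters. For $M=y_0+E$ of dimension $k<d$, let
\[
\cA_M=\big\{a\in\ZZ^d\setminus\{0\}:|a_E|+\norm{a\cdot y_0}\le\exp(-\sqrt{\log|a|})\big\}.
\]
Then
\begin{equation}\label{phase}
\norm{a\cdot y}\le(1+|y-y_0|)\exp(-\sqrt{\log|a|})\qquad(a\in\cA_M,\ y\in M).
\end{equation}

\begin{lemma}\label{bohr}
The exponent of $\cA_M$ is $d-k$.
\end{lemma}

\begin{proof}
There are $\ll Q^{d-k}$ integer vectors with $|a|\le Q$ and $|a_E|\le1$. Conversely, let $\beta=\exp(-\sqrt{\log2Q})$. Sort the integer vectors with $|a|\le Q$ according to the position of $(a_E,\ a\cdot y_0\bmod1)$ among $\ll Q^k\beta^{-k-1}$ cells of diameter at most $\beta/2$. Some cell receives at least $Q^{d-k-o(1)}$ vectors. Their nonzero differences have length at most $2Q$ and lie in $\cA_M$.
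\end{proof}

\begin{proof}[Proof of Theorem \ref{measures}]
Let $M$ be the subspace. If $\mu$ has an atom $y$, then $\Theta(\mu)\subset\Theta(\{y\})$, which misses $\bad$ by Ram\'irez's Theorem. Otherwise $1\le k<d$, and for some coordinate $i$ the set $M'=\{y\in M:y_i\notin\ZZ\}$ has positive measure.

Let $\cA$ be the translate of $\cA_M$ by the $i$th coordinate vector, with $0$ removed. Its exponent is $d-k$, so the set in Theorem \ref{prescribed} has dimension $d-k/(d+1)$. For $x$ in that set, apply Lemma \ref{obstruct} to a sparse sequence of its approximations $a_j\in\cA$, with $\eps_j=j^{-1/(d+1)}$. By \eqref{phase}, $\norm{a_j\cdot y}\to\norm{y_i}>0$ for $y\in M'$. So $W_x(\psi)$ misses $M'$, and $x\in\bad\setminus\Theta(\mu)$.
\end{proof}

\section{Proof of Theorem \ref{main}}

Let $M=y_0+E$ have dimension $k$, where $1\le k<d$. For $0<\eta<1$, put
\begin{align*}
\cC_\eta&=\{a\in\ZZ^d\setminus\{0\}:|a_E|\le|a|^\eta\},\\
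R_\eta&=\{x:\norm{a\cdot x}\le|a|^{\eta-d}\text{ for infinitely many }a\in\cC_\eta\}.
\end{align*}
A volume count shows that $\cC_\eta$ has exponent at most $d-k+k\eta$. We will see that Kurzweil's Theorem does restrict to $M$ for $x$ outside the resonant set $R_\eta$.

\begin{lemma}\label{wa}
If $x\notin\bad\cup R_\eta$, then $x\notin\Theta(M)$.
\end{lemma}

\begin{proof}
By \eqref{dual}, there are $a_j$ satisfying the hypotheses of Lemma \ref{obstruct} with $\eps_j=2^{-j}$. (If $\norm{a\cdot x}=0$ for some $a\ne0$, use multiples of $a$.) Since $x\notin R_\eta$, we have $|(a_j)_E|\ge1$ for large $j$. So in any bounded part of $M$, the set where $\norm{a_j\cdot y}\le(d+2)2^{-j}$ has measure $\ll2^{-j}$. By the Borel--Cantelli lemma, $W_x(\psi)$ is null in $M$.
\end{proof}

The following proposition supplies the converse. It also shows that resonances with the right phase do no harm, even when they destroy bad approximability.

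\begin{proposition}\label{member}
We have $x\in\Theta(M)$ in each of these situations:
\begin{enumerate}[\upshape(A)]
\item $x\in\bad\setminus R_\eta$;
\item $x$ satisfies the conclusion of Proposition \ref{build} with $\cA=\cA_M$, $\cC=\cC_\eta$ and $\delta_j=1/j$.
\end{enumerate}
\end{proposition}

\begin{proof}
In (A), properties (ii) and (iv) of Proposition \ref{build} hold with no $f_j$ at all. So we can treat both situations together. Call a nonzero $f\in\cF$ \emph{ordinary} if it is a multiple of no $f_j$. Fix $\psi\in\cD$.

\smallskip
\emph{Test functions.} Let $\chi_0\ne0$ be a real radial Schwartz function on $\RR^{d+1}$ with Fourier support in the ball of radius $1/2$. With $w_0=(0,\dots,0,1)$, put
\[
\chi(w)=\big(\tfrac14-|w-w_0|^2\big)\,\chi_0(L(w-w_0))^2.
\]
Let $J(t)$ be the integral of $\chi$ over a hyperplane at distance $|t|$ from $w_0$. It is a Schwartz function of $t$. Fix $L$ so large that $\int\chi>0$ and $J(0)>0$. Poisson summation gives
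\begin{equation}\label{poisson}
\begin{aligned}
F_{N,r}(y):={}&\sum_{(p,n)\in\ZZ^{d+1}}\chi\Big(\frac{nx+p+y}r,\frac nN\Big)\\
={}&Nr^d\sum_{f\in\cF}\widehat\chi\big(r\nabla f,-Nf(x)\big)\,e(\nabla f\cdot y).
\end{aligned}
\end{equation}
The last sum is supported on
\[
\cS(N,r)=\{f\in\cF:|\nabla f|\le L/r,\ |f(x)|\le L/N\}.
\]
If $F_{N,r}(y)>0$, then $\norm{nx+y}<r$ for some integer $n\in(N/2,2N)$.

Let $\mu$ be a probability measure on $M$ whose density is positive almost everywhere and has Fourier support in the unit ball of $E$. For instance, take the square of a suitable band-limited function. Then $e(a\cdot y)$ and $e(a'\cdot y)$ are orthogonal in $L^2(\mu)$ when $|(a-a')_E|>1$.

We will find pairs $(N_i,r_i)$ with $N_i\to\infty$ and $r_i\le\psi(n)$ for $n\le2N_i$, together with numbers $m_i>0$ having divergent sum. We will also split $F_{N_i,r_i}=G_i+H_i$ so that, for each $y\in M$,
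\begin{equation}\label{goal}
G_i(y)\gg m_i\ \text{ for all large }i,\qquad\text{and}\qquad
\int\Big|\sum_{i\le I}H_i\Big|^2d\mu\ll\sum_{i\le I}m_i.
\end{equation}
This suffices. Along a subsequence of $I$, the ratio $\sum_{i\le I}H_i/\sum_{i\le I}m_i$ then tends to $0$ almost everywhere. So almost every $y\in M$ has $F_{N_i,r_i}(y)>0$ infinitely often, and lies in $W_x(\psi)$.

Put $\theta=\eta/d$. For large $N$ and ordinary $f$,
\begin{equation}\label{gap}
|f(x)|\le\frac{2L}N\ \text{ and }\ |\nabla f|\le N^{(1+\theta)/d}\quad\Longrightarrow\quad|(\nabla f)_E|>N^{\theta/2}.
\end{equation}
Indeed, $\nabla f\neq0$, and (ii) gives $|\nabla f|\gg N^{1/d}$. Also $|f(x)|\le N^{\theta^2-1}\le|\nabla f|^{\eta-d}$. So $\nabla f\notin\cC_\eta$ by (iv), and \eqref{gap} follows.

For $t\in\NN$, put
\[
r_t=\min(\psi(2^{t+1}),2^{-t/d}),\qquad p_t=2^tr_t^d,\qquad\cS_t=\cS(2^t,r_t).
\]
Then $r_t$ is non-increasing and $\sum p_t=\infty$. We discard the $t$ with $p_t<t^{-2}$, and finitely many others when convenient. This preserves divergence and gives $1/r_t\le t^{2/d}2^{t/d}$. Call $t$ \emph{$j$-resonant} if
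\[
r_t|a_j|\le2L\quad\text{and}\quad2^t|f_j(x)|\le2L,
\]
and \emph{non-resonant} if this holds for no $j$.

\smallskip
\emph{Case 1: the sum of $p_t$ over non-resonant $t$ diverges.} This includes situation (A). We use only non-resonant $t$. For these, all nonzero differences of members of $\cS_t$ are ordinary.

Let $G_t=p_t\int\chi$ be the term $f=0$ of $F_{2^t,r_t}$, let $H_t$ be the rest, and let $m_t=p_t$. For $s\le t$, the values $f(x)$ with $f\in\cS_s\cap\cS_t$ are $\gg r_s^d$ apart, by (ii). One of them is $0$. Hence
\begin{equation}\label{diag}
p_sp_t\,\#\big((\cS_s\cap\cS_t)\setminus\{0\}\big)\ll\frac{p_sp_t}{2^tr_s^d}=2^{s-t}p_t.
\end{equation}
This proves \eqref{goal}, provided that distinct $f$ occurring in the $H_t$ give orthogonal characters. We arrange this by thinning out the $t$.

Group the $t$ into blocks $[(1+\theta/2)^i,(1+\theta/2)^{i+1})$. Keep only the blocks with $i$ in one residue class to a large modulus. We can do so in such a way that the sum still diverges, and $t\ge4s/\eta$ whenever $s<t$ lie in different blocks. In situation (B), each late block contains at most one of the numbers $t_j=\log_2(2L/|f_j(x)|)\asymp\log|a_j|$. Split such a block into the parts $t\le t_j$ and $t>t_j$, and keep the part with the larger sum of $p_t$.

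Now let $s\le t$ be retained, and let $f\in\cS_s$ and $g\in\cS_t$ be distinct and nonzero. If $s$ and $t$ are in different blocks, \eqref{gap} gives
\[
|(\nabla g)_E|>2^{\theta t/2}\ge2^{2s/d}>|\nabla f|+1.
\]
If they are in the same block, put $h=f-g$. Then $|\nabla h|\le2L/r_t\le2^{s(1+\theta)/d}$ and $|h(x)|\le2L/2^s$. Were $h$ a multiple of $f_j$, we would have $s\le t_j$ and $r_t|a_j|\le2L$. Non-resonance would then force $t>t_j$, which the splitting excludes. So $h$ is ordinary, and \eqref{gap} gives $|(\nabla h)_E|>1$. Either way the two characters are orthogonal.

\smallskip
\emph{Case 2: the sum of $p_t$ over resonant $t$ diverges.} We use one pair $(N,r)$ for each large $j$ that has a $j$-resonant time. Write
\[
A=|a_j|,\qquad\alpha=|f_j(x)|,\qquad U_t=r_tA,\qquad V_t=2^t\alpha.
\]
Let $q_j$ be the maximum of $p_t/\max(U_t,V_t)$ over the finitely many $j$-resonant $t$.

We claim that the sum of $p_t$ over these $t$ is $\ll q_j$. The terms with $V_t\ge U_t$ are at most $q_jV_t$, and the $V_t\le2L$ grow geometrically. Group the remaining terms by $2^{-i-1}<U_t\le2^{-i}$, where $i\ge-O(1)$. Within a group, $p_t$ is comparable to a fixed multiple of $2^t$. So the sum over the group is $\ll$ its last term, which is at most $2^{-i}q_j$. The claim follows, and hence $\sum_jq_j=\infty$.

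Take a $t$ attaining the maximum, and a small constant $c_1>0$. Put
\[
r=c_1r_t,\qquad N=c_1^2\min(U_t,V_t)/\alpha\le2^t,\qquad m_j=Nr^{d-1}/A.
\]
Then
\begin{equation}\label{shape}
m_j=c_1^{d+1}q_j,\qquad rA\le2Lc_1,\qquad N\alpha\le c_1rA.
\end{equation}
By (i) we have $\alpha\asymp A^{-d}/j$, where $j\le\log A$. So $t\ll\log A$, and $U_t^dV_t=p_tA^d\alpha\gg(\log A)^{-3}$. Since $U_t,V_t\le2L$, both are $\gg(\log A)^{-3}$. Consequently
\begin{equation}\label{size}
rA\gg(\log A)^{-3},\qquad N=A^{d+o(1)}.
\end{equation}

Let $G_j$ be the part of \eqref{poisson} with $f\in\ZZ f_j$, and let $H_j$ be the rest. Put $\zeta=(ra_j,-Nf_j(x))$, so that $rA\le|\zeta|\le2rA$. One-dimensional Poisson summation gives
\[
G_j(y)=\frac{Nr^d}{|\zeta|}\sum_{l\in\ZZ}J\Big(\frac{l+a_j\cdot y+Nf_j(x)}{|\zeta|}\Big).
\]
For fixed $y\in M$, we have $\norm{a_j\cdot y}=o(|\zeta|)$ by \eqref{phase} and \eqref{size}. So by \eqref{shape}, one argument of $J$ has absolute value at most $2c_1$ when $j$ is large. The arguments are at least $1/(4Lc_1)$ apart. For $c_1$ small enough in terms of $\chi$, the sum is therefore at least $J(0)/2$. Thus $G_j(y)\gg m_j$.

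It remains to estimate $H_j$. No nonzero multiple of an $f_i$ with $i\ne j$ lies in $\cS(N/2,r/2)$. For $i>j$ its gradient is too large, and for $i<j$ its value at $x$ is $\gg(\log A)^{-d-1}$. So \eqref{gap} applies to every member of $\cS(N/2,r/2)\setminus\ZZ f_j$.

This has two consequences. First, the frequencies in $H_j$ satisfy $N^{\theta/2}<|(\nabla f)_E|<A^2$, so the $H_j$ with large $j$ are mutually orthogonal. Second, terms of $H_j$ in different classes modulo $\ZZ f_j$ are orthogonal.

Each class has $\ll1/(rA)$ members in $\cS(N,r)$. So it contributes to $H_j$ a function that is $\ll Nr^d/(rA)=m_j$. To count the classes, note that $f(x_j)$ depends only on the class of $f$. For $f\in\cS(N,r)$, (i) and \eqref{shape} give
\[
|f(x_j)|\ll\frac1N+\frac\alpha{rA}\ll\frac1N.
\]
By (iii), the values for different classes, including the zero class, are $\gg r^{d-1}/A$ apart. So there are $\ll1/m_j$ nonzero classes, and $\int|H_j|^2d\mu\ll m_j$. This proves \eqref{goal}.
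\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{wa} and Proposition \ref{member}(A), both differences lie in $R_\eta$ for every $\eta\in(0,1)$. By \eqref{cover}, applied to $\cC_\eta$,
\[
\dim R_\eta\le d-1+\frac{d+1-k+k\eta}{d+1-\eta}.
\]
Letting $\eta\to0$ gives both upper bounds. The lower bound for $\bad\setminus\Theta(M)$ is Theorem \ref{measures}.

Suppose that $X=\Theta(M)\setminus\bad$ has dimension less than $d-k/(d+1)$. Apply Proposition \ref{build} with $\cA=\cA_M$, $\eta=1/4$, $\cC=\cC_\eta$ and $\delta_j=1/j$. This is allowed by Lemma \ref{bohr}, and because $\cC_\eta$ has exponent at most $d-3/4<d-2\eta$. The resulting $x\notin X$ is not badly approximable, by (i) and \eqref{dual}. It lies in $\Theta(M)$, by Proposition \ref{member}(B). So $x\in X$, a contradiction.
\end{proof}

\section{Typical subspaces, manifolds, and fractals}\label{sec:cor}

\begin{proof}[Proof of Corollary \ref{cor}]
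(a) For a uniformly random $E$, the event $|a_E|\le|a|^{1/4}$ has probability $\ll|a|^{-3/4}$. If $x\in\bad$, then \eqref{dual} shows that there are $\ll Q^{1/4}$ vectors with $Q\le|a|<2Q$ and $\norm{a\cdot x}\le|a|^{1/4-d}$. By Borel--Cantelli, $x\notin R_{1/4}$ for almost every $E$, and Proposition \ref{member}(A) applies.

If $x\notin\bad$, choose the $a_j$ as in the proof of Lemma \ref{wa}. They do not depend on $E$. For almost every $E$ we have $|(a_j)_E|\ge1$ for large $j$, and this is all that proof needs.

(b) If $M$ lies in a hyperplane, use Theorem \ref{measures}. Otherwise $M$ is of finite type. So every probability measure $\mu$ on $M$ with smooth compactly supported density satisfies $|\widehat\mu(a)|\ll|a|^{-\beta}$ for some $\beta>0$ \cite[Chapter VIII, \S3.2]{Stein}.

In particular, $a\cdot y$ equidistributes modulo $1$ under $\mu$ as $|a|\to\infty$. For $x\notin\bad$, the proof of Lemma \ref{wa} with sufficiently sparse $a_j$ then gives $x\notin\Theta(M)$.

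For $x\in\bad$, follow Case 1 of Proposition \ref{member} without thinning. The terms with $f=g$ are bounded by \eqref{diag}, which also gives $\#(\cS_t\setminus\{0\})\ll1/p_t$. Distinct nonzero $f\in\cS_s$ and $g\in\cS_t$, with $s\le t$, satisfy $|\nabla f-\nabla g|\gg2^{t/(2d)}$. To see this, apply \eqref{dual} to $f-g$ if $s\ge t/2$, and to $g$ otherwise. So the off-diagonal terms total $\ll\sum_tt2^{-\beta t/(2d)}<\infty$, and \eqref{goal} holds for every such $\mu$.

(c) By Theorem \ref{measures}, we may assume that $y_1$ is irrational for $\mu$-almost every $y$. Then for some integer $m$, the set of $y$ with $y_1\in C$ and $-my_1\notin C+\ZZ$ has positive measure. For such $y$ we have $\inf_i\norm{(3^i+m)y_1}>0$, because $3^iy_1$ lies in the closed set $C+\ZZ$.

Apply Theorem \ref{prescribed} to the nonzero vectors $(3^i+m,0,\dots,0)$, and then Lemma \ref{obstruct} with $\eps_j=j^{-1/(d+1)}$. This gives a point of $\bad\setminus\Theta(\mu)$.
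\end{proof}

Our construction needs hyperplanes of positive dimension, so it says nothing new when $d=1$. In particular, it does not decide whether Kurzweil's Theorem restricts to the natural measure on $C\subset\RR$.

\end{document}
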